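# Components and multiplicities of the hyperplane sections of Severi varieties of E × ℙ¹

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bujokas listed the varieties that can occur in a hyperplane section of a Severi variety of $E\times\mathbb P^1$. We decide which ones occur and find their multiplicities, which depend on a torsion point of $E$. We also determine the irreducible components of the Severi varieties of integral curves with prescribed tangency along an elliptic fiber. The answer holds for every $E$, every genus, every tangency profile at any distinct points, and every degree $d\ge3$ over $\mathbb P^1$. It fails for $d=2$.

## 1. Introduction

Let $E$ be a complex elliptic curve, and let $E_0=E\times\{\infty\}\subset E\times\mathbb P^1$. Following Caporaso and Harris [CH], Bujokas [B] studied the curves on this surface by making them pass through points of $E_0$. His main theorem says that each component of the resulting hyperplane section belongs to a list of generalized Severi varieties. Three questions remain.

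- Which members of the list occur?
- With what multiplicities?
- What are their irreducible components?

We answer the first two, and we answer the third for integral curves of degree at least three over $\mathbb P^1$.

### 1.1. Hyperplane sections

Let $\mu=(\mu_1,\dots,\mu_n)$ be a sequence of positive integers with sum $d$.

**Definition 1.1.** A *curve of type* $(g,N,\mu)$ is a smooth projective curve $C$ of arithmetic genus $g$, possibly disconnected, with distinct points $p_1,\dots,p_n$ and a map $(\varphi,f)\colon C\to E\times\mathbb P^1$ birational onto its image. We require that $\deg\varphi=N$, that $f$ be nonconstant on each component, and that $f^*(\infty)=\sum\mu_ip_i$.

For $x\in E^n$, let $M_{g,N,\mu}(x)$ be the space of such curves with $\varphi(p_i)=x_i$.

Let $P\subset E^n$ be an irreducible subvariety on which the class $L$ of $\sum\mu_ix_i$ is constant. Push the union of the $M_{g,N,\mu}(x)$, for $x\in P$, forward to $|L\boxtimes\mathcal O(N)|$ and take the closure. This gives a cycle $V_{g,N,\mu}(P)$, and we extend the notation linearly in $P$.

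We call $P$ *nonresonant* if it satisfies no relation $\sum c_ix_i=0$ with $0\ne c\in\mathbb Z^n$ and $\sum c_i=0$. The varieties of [B] arise by dividing the contact points into groups and fixing the class of each group. For very general classes, every component of the resulting locus in $E^n$ is nonresonant.

Let $I\subset\{1,\dots,n\}$ be nonempty, and let $\tau=(\tau_1,\dots,\tau_s)$ be a sequence of positive integers with sum $\sum_I\mu_i$. Let $\delta$ be the greatest common divisor of the $\tau_j$ and the $\mu_i$ with $i\in I$. For $\theta\in E[\delta]$, put
$$Q_\theta=\Big\{(x,y)\in P\times E^s:\ \sum_{i\in I}\frac{\mu_i}\delta x_i-\sum_j\frac{\tau_j}\delta y_j=\theta\Big\}.$$
Let $P_{I,\tau,\theta}$ be the pushforward of $Q_\theta$ under the projection forgetting the $x_i$ with $i\in I$. Let $\mu'$ be obtained from $\mu$ by deleting the entries in $I$ and appending $\tau$.

Write $\sigma(m)$ for the sum of the divisors of $m$, and let $\sigma$ vanish on nonintegers. Define
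$$c(m,\theta)=\sum_{\chi\in\operatorname{Hom}(E[\delta],\mathbb C^*)}\chi(\theta)\,\sigma\Big(\frac m{\operatorname{ord}\chi}\Big),$$
except that we subtract $\sigma(m)$ when $|I|=s=1$ and $\theta=0$.

**Theorem 1.2.** *Let $P$ be nonresonant, and let $H_p$ be the hyperplane of curves through a very general point $p\in E_0$. There is an equality of cycles*
$$H_p\cdot V_{g,N,\mu}(P)=\sum_i\mu_i\,V_{g,N,\mu}(P\cap\{x_i=p\})+\sum_{m\ge1,\,I,\,\tau,\,\theta}\frac{\tau_1\cdots\tau_s}{s!}\,m^{|I|+s-1}\,c(m,\theta)\,V_{g-s,N-m,\mu'}(P_{I,\tau,\theta}),$$
*where $mE_0$ is added to the curves in the second sum. The number $c(m,\theta)$ is positive, except that it vanishes when $|I|=s=1$, $\theta=0$ and $\gcd(m,\delta)=1$. All the loci of contact points on the right are nonresonant.*

The formula can therefore be iterated, and taking degrees gives the recursion sought in [B]. The proof also sharpens the description given there: the étale cover of $E_0$ in the limit is always connected.

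**Example 1.3.** Profiles $\tau$ of length one do occur, although the general statement in [B, §3.5] omits them. Take $\mu=(2)$ and $g=N=2$. The curves have equations $\lambda Aw^2+A_1w+A_0=0$, where $\operatorname{div}A=2x$. The Severi variety is the union of the three quadrics
$$A_1(z)^2=4\lambda A(z)A_0(z),\qquad z-x\in E[2]\setminus 0.$$
The hyperplane $\lambda=0$ cuts three double planes. These are the terms with $m=1$, $\tau=(2)$ and $\theta\ne0$.

Curve counts on this surface were studied by Cooper and Pandharipande [CP], by Böhm, Goldner and Markwig [BGM], and by Blomme [Bl]. The point $\theta$ is the correlator of Blomme and Carocci [BC], who found a corresponding refinement of $\sigma$ in Gromov–Witten theory. What Theorem 1.2 adds is an identity between the Severi varieties themselves.

### 1.2. Severi varieties

For a connected curve with $N\ge1$, factor $\varphi$ as $C\to E'\to E$, with $E'\to E$ étale of maximal degree. Let $x_i'\in E'$ be the image of $p_i$. We call $(E',x')$, up to isomorphism over $E$, the *label* of the curve. It is constant in families. The curve is *primitive* if $E'=E$.

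**Theorem 1.4.** *Let $d\ge3$, let $E$ be any elliptic curve, and let $x_1,\dots,x_n$ be any distinct points. The connected curves in $M_{g,N,\mu}(x)$ with a given label form an irreducible variety, if there are any. Put $N'=N/\deg(E'\to E)$. Such curves exist exactly when $N'$ is an integer and either*
$$g=N'=1\qquad\text{or}\qquad 2\le g\le (N'-1)d+1.$$

**Corollary 1.5.** *Let $d\ge3$ and $2\le g\le(N-1)d+1$, and let $P$ lie in no diagonal of $E^n$. The connected primitive curves sweep out exactly one component of $V_{g,N,\mu}(P)$.*

When there are no tangencies and no fixed points, Bujokas proved this for $d\ge2g-1$ and conjectured it for $d\ge3$ [B, §6]. For large $d$, it recovers the irreducibility of the Hurwitz space of primitive covers of $E$ [GK, B].

Our plan is that of Harris for plane curves [H]: degenerate to the smallest genus, then permute nodes. Lattice invariants similar to the label appear in the work of Zahariuc on abelian surfaces [Z] and of Lang and Tyomkin on toric surfaces [LT].

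### 1.3. Guide to readers

- Section 2 contains the dimension counts and a smoothing lemma.
- Section 3 proves Theorem 1.2.
- Section 4 computes the monodromy of the nodes in genus one and two. It is independent of Section 3.
- Section 5 proves Theorem 1.4 and its corollary.

## 2. Deformation Theory

For a curve of type $(g,N,\mu)$, put $u=(\varphi,f)$ and
$$\mathcal N=\operatorname{coker}\big(T_C(-\textstyle\sum p_i)\to u^*T_{E\times\mathbb P^1}(-\log E_0)\big)\otimes\mathcal O(-\sum p_i).$$
The deformations fixing $x$ have tangent space $H^0(\mathcal N)$ and obstruction space $H^1(\mathcal N)$. Let $F=f^*\mathcal O(1)$, and let $R$ be the divisor of zeros of the logarithmic differential of $u$. Then
$$\chi(\mathcal N)=d+g-1,\qquad \mathcal N/\text{torsion}\cong\omega_C\otimes F(-R).$$

**Lemma 2.1.** *For every $x\in E^n$, each component of $M_{g,N,\mu}(x)$ has dimension $d+g-1$. Its general member is an immersion with $H^1(\mathcal N)=0$, and $\varphi$ is unramified at each $p_i$ not on a vertical line. For connected curves with $d\ge3$, the vanishing of $H^1(\mathcal N)$ also holds generically along every divisor.*

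*Proof.* We may assume that $C$ is connected. If $d=1$, it is a vertical line $\{x_1\}\times\mathbb P^1$, so let $d\ge2$.

Each component has dimension at least $\chi(\mathcal N)$. At a general point of a reduced family of birational maps, the tangent space injects into $H^0(\mathcal N/\text{torsion})$ [CH, Lemma 2.3]. The bundle $\omega_C\otimes F$ is nonspecial and globally generated. Hence the dimension is $d+g-1$ and $R=0$. A section not vanishing at $p_i$ changes $d\varphi(p_i)$, so $d\varphi(p_i)\neq0$ in general.

Finally, a special line bundle has at most $g$ independent sections, and $g<d+g-2$ when $d\ge3$. ∎

We take limits in J. Li's proper space of stable maps relative to $E_0$ [L1]. The target becomes a chain of copies of $E\times\mathbb P^1$, called *levels*. The bottom level is the original surface, the others are taken up to scaling, and the $p_i$ lie on the top level.

A node $q$ between two levels has a contact order $\tau_q$.  All other nodes are *ordinary*. A *cylinder* is a cover $z\mapsto z^k$ of a vertical line in an upper level. A *bubble* is a rational cover of such a line with three points over $0$ and $\infty$ in all.

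We extend $F$ trivially to the upper levels. A relative stable map is *regular* if:

- $f$ is nonconstant on each component, in its own level;
- the two branches at each ordinary node are transverse;
- $H^0(C^\nu,\mathcal O(R)\otimes F^{-1})=0$, where $C^\nu$ is the normalization at the ordinary nodes.

The last condition can be checked one component at a time. A section vanishes on each immersed component of the bottom level. It then vanishes on any component with $R=0$ that meets one where it vanishes. It also vanishes on a bubble with two nodes at which it vanishes. In what follows, regularity is always verified by these rules.

**Lemma 2.2.** *The deformation space of a regular map is smooth over the product of:*

- *the space $E^n$ of contact points;*
- *a disc for each ordinary node;*
- *a curve $\{s_q^{\tau_q}=t\text{ for all }q\}$ for each pair of adjacent levels, where $q$ runs over the nodes between them.*

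*Proof.* First suppose there are no ordinary nodes. In the deformation theory of relative maps ([L2, §1], [GV, §2.8]), the obstruction to smoothness over this product lies in $H^1(\mathcal N)$. Serre duality identifies its dual with $H^0(\mathcal O(R)\otimes F^{-1})$, which is zero.

A transverse ordinary node persists uniquely under every deformation of the normalization. So the locus where all such nodes persist is smooth, of the expected dimension, over the remaining factors. Hence their smoothing parameters are independent coordinates. ∎

Suppose a regular map lies in the closure of a component $Z$ of a space of curves. By the lemma, we may deform it through regular maps of the same shape, and smooth any chosen ordinary nodes and junctions of levels, without leaving $\overline Z$.

**Lemma 2.3.** *In a limit of smooth curves, let $T$ be a connected subcurve of positive arithmetic genus that meets the rest in one node $q$. If $f$ is constant on $T$, then $df$ vanishes at $q$ on the other branch. The same holds for $\varphi$.*

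*Proof.* Otherwise, on a nearby smooth curve, the part that specializes to a neighborhood of $T$ maps properly with degree one to a disc. But this part has positive genus. ∎

We now bound the dimension of a family of limits. Let $X$ be the part of a limit in the bottom level. We use the following notation.

- The *main components* $X_j$ are those on which $f$ is nonconstant. They have geometric genus $g_j$ and $f$-degree $d_j$.
- The number of nodes both of whose branches lie on main components is $\nu$.
- The *clusters* $T$ are the connected components of the rest of $X$. They have arithmetic genus $g_T$, and are attached at $k_T\ge1$ nodes.
- The connected components $Y_a$ of the upper part have arithmetic genus $g_a$, and meet $X$ at $s_a\ge1$ nodes.

Additivity of the Euler characteristic gives
$$d+g-1=\sum_j(d_j+g_j-1)+\nu+\sum_T(g_T+k_T-1)+\sum_a(g_a+s_a-1).\tag{1}$$

Fix the points at which $X$ meets $E_0$, and count the parameters of the cycle $u_*X$. A cluster contributes at most one parameter, its height, and does so only if $\varphi$ is nonconstant on it. The *defect* of a term of (1) is that term minus the number of parameters it contributes.

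**Proposition 2.4.** *All defects are nonnegative. Moreover:*

1. *A main component that is a multiple cover has positive defect. The defect is one only for a rational double cover of a vertical line.*
2. *A cluster that meets only birational main components has positive defect.*
3. *Suppose the main components are birational and have defect zero. At the general point of the family, a cluster of defect one is a smooth étale cover of a fiber $E\times\{c\}$. It is attached either transversally at two points (a* bridge*) or at one critical point of $f$ (a* tail*).*

*Proof.* Let $X_j$ have degree $k$ over the normalization of its image, which has invariants $d',g'$. Then $d_j+g_j-1\ge k(d'+g'-1)$. By Lemma 2.1 the image has at most $d'+g'-1$ parameters. This number is at least two unless the image is a vertical line. This proves the first assertion.

Stability gives $g_T+k_T-1\ge1$. If $k_T=1$, Lemma 2.3 puts the attaching point at a critical point of $f$. On a birational component, this determines the height up to finitely many choices. If $k_T\ge2$ and $\varphi$ is nonconstant on $T$, then $g_T+k_T-1\ge2$. This proves the second assertion.

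For the third, a cluster contracted to a point could have defect one only if $g_T=k_T=1$. By Lemma 2.3 the main component would then fail to be immersed, contrary to Lemma 2.1.

In the remaining cases $g_T=1$, and either $k_T=1$, or $k_T=2$ and the height is free. A free height makes the two attaching points transverse, with distinct images. Stability then leaves no rational component in $T$. ∎

## 3. Hyperplane Sections

Let $W$ be a component of $V_{g,N,\mu}(P)\cap H_p$. By Lemma 2.1,
$$\dim W=\dim P+d+g-2.$$
Write the equation of a curve as $A_Nw^N+\dots+A_0=0$, with $A_k\in H^0(E,L)$. The hyperplane $H_p$ is $A_N(p)=0$.

Where $A_N\ne0$, we have $\operatorname{div}A_N=\sum\mu_ix_i$. There $H_p$ pulls back to $\sum\mu_i\{x_i=p\}$. As $p$ is general, these are general fibers of the maps $x_i$. They are generically reduced and generically consist of curves of type $(g,N,\mu)$. This gives the first sum in Theorem 1.2.

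From now on, the general curve of $W$ contains $E_0$ with multiplicity $m\ge1$.

### 3.1. The dimension bound

A *floor* is a connected étale cover $\pi\colon\tilde E\to E$, placed in an upper level by a function $h$ with
$$\operatorname{div}h=\sum_j\tau_jq_j-\sum_{i\in I}\mu_ip_i,$$
all these points being distinct.

**Proposition 3.1.** *A limit map over a general point of $W$ has two levels. The upper level consists of one floor of degree $m$ and cylinders. The bottom level is a general curve of type $(g-s,N-m,\mu')$ over a general point of a component of some $P_{I,\tau,\theta}$.*

*Proof.* Fix $x\in P$. If $\varphi$ is constant on $Y_a$, the positions of its $s_a$ lower nodes are determined by $x$. Otherwise $g_a\ge1$. In that case Abel's theorem, applied on each level and pushed down to $E$, gives one relation between the positions. So they depend on at most $s_a-1$ parameters.

Let $\epsilon$ be the total defect of the first three terms of (1). Comparing with $\dim W$ gives
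$$\epsilon+\sum_{\varphi|Y_a\text{ nonconstant}}g_a+\sum_{\varphi|Y_a\text{ constant}}(g_a+s_a-1)\le1.$$
Since $m\ge1$, equality holds. We draw the following conclusions.

- There is exactly one $Y_a$ on which $\varphi$ is nonconstant, and it has arithmetic genus one.
- We have $\epsilon=0$. By Proposition 2.4, $X$ is smooth, birational and general.
- The point $x$ is general in $P$. The positions $y$ of the lower nodes of $Y_a$ are general in a component of the locus given by Abel's relation.
- Every other upper component is rational with one lower node. As the $x_i$ are distinct, it contains one mark, so it is a chain of cylinders.

The genus one part consists of an étale cover $\tilde E$ of degree $m$, with rational trees attached. If $s\ge2$, the positions of its marks and lower nodes are distinct. The same holds if $s=1$ and $|I|\ge2$, because $y_1=x_k$ would give the resonance $\sum_I\mu_i(x_i-x_k)=0$.

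If $|I|=s=1$, the mark and the lower node could lie on one tree. But then $\tilde E$ would hang from a cylinder at a noncritical point, contrary to Lemma 2.3.

So each tree is a chain of cylinders, and stability leaves just one upper level. Equation (1) gives the genus of $X$. ∎

### 3.2. The multiplicities

Conversely, glue a general curve $X$ as above to a floor and cylinders. The result is regular, so it is smoothable over $P$. The smoothings are birational, because $X$ appears with multiplicity one in their limit.

**Claim 3.2.** *Each glued curve contributes $m\tau_1\cdots\tau_s$ to the multiplicity.*

*Proof.* By Lemma 2.2, the divisor $t=0$ has multiplicity equal to the product of the contact orders of all nodes between the levels. The order contributed by a cylinder is canceled by its group of automorphisms. There are no other automorphisms. This leaves $\tau_1\cdots\tau_s$.

Over the point $p$, exactly $m$ roots of the equation go to infinity. They are asymptotic to $h(\tilde p)/t$ for $\tilde p\in\pi^{-1}(p)$. The other roots stay finite. Hence $A_N(p)$ is a unit times $t^m$. ∎

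**Claim 3.3.** *The number of floors of degree $m$ over a general point of $Q_\theta$ is $m^{|I|+s-2}c(m,\theta)$.*

*Proof.* Fix $\pi$. The function $h$ exists, uniquely up to scale, exactly when the chosen lifts of the $x_i$ and $y_j$ satisfy
$$\tilde\theta:=\sum_I\frac{\mu_i}\delta p_i-\sum_j\frac{\tau_j}\delta q_j\in\tilde E[\delta].$$
The coefficients have greatest common divisor one. So each $\tilde\theta$ over $\theta$ arises from $m^{|I|+s-1}$ choices of lifts, and the $m$ deck transformations act freely on these. When $|I|=s=1$ we must omit $\tilde\theta=0$, since then $p_i=q_1$.

It remains to count the pairs $(\pi,\tilde\theta)$. Write $E=\mathbb C/\Lambda$ and $\tilde E=\mathbb C/\tilde\Lambda$, and identify $E[\delta]$ with $\Lambda/\delta\Lambda$. By orthogonality of characters, the number of $\tilde\theta\in\tilde E[\delta]$ over $\theta$ is the sum of $\chi(\theta)$ over the characters trivial on $\tilde\Lambda$. A character of order $e$ is trivial on $\sigma(m/e)$ sublattices of index $m$. Summing over $\tilde\Lambda$ gives $c(m,\theta)$. ∎

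### 3.3. Proof of Theorem 1.2

Multiply the numbers in the two claims, and divide by the $s!$ orderings of the new nodes. This gives the formula.

Any vector of $\Lambda$ lies in some sublattice of index $m$. Hence every $\theta$ has a preimage $\tilde\theta$ for some $\pi$. The point $\theta=0$ has a nonzero preimage exactly when $\gcd(m,\delta)>1$. This proves the statement about positivity.

A very general fiber of $x_i\colon P\to E$ is nonresonant. In a relation holding on a component of $P_{I,\tau,\theta}$, the coefficients of the $y_j$ must be proportional to $\tau$. Substituting the equation of $Q_\theta$ turns a multiple of a resonance there into a resonance on $P$. So these components are nonresonant too. ∎

## 4. Monodromy Groups of Nodes

Throughout this section $d\ge3$, and $(E,x)$ is very general.

### 4.1. Genus one

A connected curve of genus one consists of an isogeny $\tilde E\to E$ with kernel $K$, lifts $p_i$ of the $x_i$, and a function $f\in H^0(D)$, where $D=\sum\mu_ip_i$. Its double points are the pairs $\{z,z+t\}$ with $0\ne t\in K$ and $f(z)=f(z+t)$. We call $\pm t$ the *class* of the pair.

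The fibers of $f$ form a line through the point $D$ of $|D|$. For general $f$, this line avoids any given subset of codimension two, away from $D$. It follows that the image has only ordinary nodes, and that the finite critical points of $f$ are simple. The critical values are distinct from each other and from the heights of the nodes.

The differences $f(z)-f(z+t)$ form a linear system of degree $2d$ without base points. It defines a map $\kappa_t\colon\tilde E\to\mathbb P^{d-2}$. If $2t=0$, we regard $\kappa_t$ as a map from $\tilde E/t$. The nodes of class $\pm t$ form a hyperplane section of $\kappa_t$. There are $2d$ of them, or $d$ if $2t=0$, and $(N-1)d$ nodes in all.

**Proposition 4.1.** *As $f$ varies, the monodromy group of the nodes is the product of the symmetric groups of the classes.*

*Proof.* Monodromy can only shrink under specialization, so we may take $D=d\cdot0$.

First let $d=3$. By the addition formula, $\kappa_t$ is, up to a constant factor,
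$$\lambda_t(z)=\frac12\,\frac{\wp'(z+t)-\wp'(z)}{\wp(z+t)-\wp(z)}=\zeta(2z+t)-\zeta(z)-\zeta(z+t).$$

Fix $t$. Choose periods $\pi$ and $\pi\rho$ for $\tilde E$ so that, up to sign, $0<t\le\pi/2$. Now let $\operatorname{Im}\rho\to\infty$. With $v=2z+t$ and $k=\cos t\in[0,1)$, four sheets of $\lambda_t$ converge to
$$\lambda(v)=\cot v-\frac{2\sin v}{k-\cos v}.$$
The same description applies to every real $t'\in K$. On the other sheets, and for nonreal $t'$, at most one of the three arguments of $\zeta$ stays near a real translate of a period. The limits there are of the form $\pm\cot$, so their critical values tend to $\pm i$.

At a critical point of $\lambda$, the number $c=\cos v$ satisfies
$$2kc^3-3c^2+2-k^2=0.$$
There is one root in $(-1,0)$ and one in $(k,1)$. If $k>0$, there is a third root $c>1$, which gives purely imaginary critical values.

For $0<v<\pi$, the first two roots give critical values $\lambda_1<0<\lambda_2$. Both increase strictly with $k$, because $\partial\lambda/\partial k>0$. At $k=0$ they are $-2\sqrt2$ and $2\sqrt2$. Hence the real critical values $\pm\lambda_1,\pm\lambda_2$ are not shared with any other class.

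If $k>0$, these four values are distinct. One of the corresponding critical points lies on each of the four arcs into which the poles of $\lambda$ cut the real circle. Their transpositions link the four sheets, so they generate an $S_4$ that acts trivially on the other classes. The monodromy is transitive on the six nodes of class $\pm t$, so the conjugates of this subgroup generate $S_6$.

If $k=0$, we obtain in the same way a transposition of the three nodes of the class. Its conjugates generate $S_3$. This settles $d=3$.

Now let $d\ge4$. The map $\lambda_t$ is a projection of $\kappa_t$, and it has full monodromy. So $\kappa_t$ is either birational or a function of $\lambda_t$. The point $0$ and the solutions of $2z+t=0$ lie in one fiber of $\lambda_t$. They are separated by $\kappa_t$, because an elliptic normal curve of degree at least four has no trisecants. Hence $\kappa_t$ is birational.

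The images for different classes are distinct, since their projections have different branch points. Their dual varieties are therefore distinct. The uniform position lemma [ACGH, III.1] gives the symmetric group on each class. A loop around one dual variety gives a transposition in that class alone. Together these give the product. ∎

### 4.2. Genus two

We use Kani's theorem [K] that the Hurwitz space of primitive, simply branched genus two covers of a given elliptic curve, of given degree $N_1\ge2$, is irreducible.

**Proposition 4.2.** *The connected curves of genus two with label $(E_1,x')$ form an irreducible variety. Let $\tilde E\to E_1$ be any cyclic isogeny of degree $N_1=N/\deg(E_1\to E)$, with any lifts of $x'$. Take a general $f$, and glue the two points of a node whose class generates the kernel. The resulting curve lies in the closure of this variety.*

*Proof.* A primitive simply branched cover has full monodromy [B, §4]. Translate a general such cover of $E_1$. Its branch points pass through the different $x_i'$ at different times. So the monodromy is transitive on the choices of $p_1,\dots,p_n$. By Kani's theorem, the space of pointed covers is irreducible.

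Irreducible nodal covers can be smoothed, so they lie on its boundary. On all these curves $H^1(\mathcal O(D))=0$, since $d\ge3$. Hence the functions $f$ form a vector bundle over the space of pointed covers, including this boundary. Our variety is an open subset of it. ∎

A node $\{a,b\}$ of such a curve has a *coarse class*: the difference of the images of $a$ and $b$ in $E_1$, up to sign.

**Proposition 4.3.** *The monodromy group of the nodes is the product of the symmetric groups of the coarse classes.*

*Proof.* Work near the boundary just described, with a glued node $\nu=\{z,z+t\}$. The other nodes have classes in $K$, and the coarse classes are these taken modulo $t$. By Proposition 4.1, the monodromy group contains the symmetric group of each class.

Define *blocks* as the orbits of the subgroup generated by all transpositions in the monodromy group. The group permutes the blocks and contains the symmetric group of each. It suffices to show that distinct nonzero classes $\pm t'$ and $\pm(t+t')$ lie in one block. Exchanging the roles of the two if necessary, we may assume $t'\ne\pm t$.

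Choose $D'\le D$ of degree three. There are nine points $z$ with
$$(z)+(z+t)+(z+t+t')\sim D'.$$
At least six of these divisors avoid $D$. Each such divisor is a fiber of a function $f_0\in H^0(D')$.

The map $\kappa_{t'}$ for $D'$ has at most three points of total ramification, by Riemann–Hurwitz. So we can choose $z$ such that $f_0$ has a double point of class $\pm t'$ other than $\{z+t,z+t+t'\}$. This double point is disjoint from $\nu$, because $f_0$ has degree three.

The nodal curve with the function $f_0$ is a smooth point of the vector bundle of Proposition 4.2. The local monodromy at this point preserves the class of the nodes near that double point. Hence it preserves the block containing $\pm t'$.

Now consider pairs $(a,b)$ with $\varphi(a)=\varphi(b)$, where $a$ is near $\nu$ and $b$ is near $z+t+t'$. They form a smooth space, locally isomorphic to the universal curve over the vector bundle.

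In this space the hypersurface $f(a)=f(b)$ is smooth. Indeed, keep the node, put $a=\nu$, and vary $z$ with $f\in H^0(D')$. Then the equation has a simple zero, as the condition $3z+2t+t'\sim D'$ is reduced.

So the local monodromy is transitive on these pairs. Those with $a$ on one branch of $\nu$ have class $\pm t'$, and those on the other have class $\pm(t+t')$. The two classes therefore lie in one block. ∎

## 5. Components of the Severi Variety

### 5.1. Our strategy

It suffices to treat primitive curves with $g\ge2$. For $g=1$, the label determines $\varphi$ and the $p_i$, and $f$ ranges over an open subset of a vector space.

For a general label, we apply the primitive case to $(E',x')$. An integral curve in $E'\times\mathbb P^1$ with contact points $x'$ maps birationally to $E\times\mathbb P^1$. Otherwise a deck translation would preserve it, and two of the $x_i$ would coincide.

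The bound $g\le(N-1)d+1$ is the adjunction formula.

Until §5.4, we assume that $(E,x)$ is very general. A *skeleton* is a general curve of genus one as in §4.1, with $g-1$ of its nodes glued. It is regular, and it lies in the closure of exactly one component of $M_{g,N,\mu}(x)$. That component is primitive exactly when the classes of the glued nodes generate $K$. Taking $K$ cyclic gives primitive curves for all $2\le g\le(N-1)d+1$.

We show first that all primitive skeleta lie on one component, and then that every component contains a skeleton.

### 5.2. The reduction argument

**Proposition 5.1.** *All primitive skeleta of genus $g\ge2$ lie on the same component.*

*Proof.* Choose a glued node of class $t$, and smooth only that node. We get a genus two curve with $g-2$ glued nodes. Its label has $E_1=\mathbb C/\Lambda_1$, where $\Lambda_1=\tilde\Lambda+\mathbb Zt$.

By Propositions 4.2 and 4.3, the component of genus $g$ depends only on this label and on the number of glued nodes in each coarse class. If $\Lambda_1=\Lambda$, there is one label and one coarse class. So it suffices to reach this case.

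Among the skeleta on a given primitive component, choose one and a glued node with $\Lambda_1$ maximal. Suppose $\Lambda_1\ne\Lambda$. Then some glued node has a class $t'\notin\Lambda_1$. Put $\Lambda_2=\Lambda_1+\mathbb Zt'$, and choose a basis $e_1,e_2$ of $\Lambda_2$ with $\Lambda_1=\langle ke_1,e_2\rangle$.

The lattice $\tilde\Lambda'=\langle kN_1e_1,e_2\rangle$ has cyclic quotient in both $\Lambda_1$ and $\Lambda_2$. By Proposition 4.2, we can degenerate the genus two curve to a skeleton with lattice $\tilde\Lambda'$.

The generator $t'$ of $\Lambda_2/\Lambda_1$ lifts to a generator of $\Lambda_2/\tilde\Lambda'$. By Proposition 4.3, we can arrange that one glued node has this lift as its class. That node gives the lattice $\Lambda_2$, contradicting maximality. ∎

### 5.3. The degeneration argument

**Proposition 5.2.** *Every component of the space of connected curves of genus $g\ge2$ contains a skeleton in its closure.*

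*Proof.* We may let $x$ vary, and we write $Z$ for the resulting component. This is harmless, because its components over a general $x$ are permuted transitively by monodromy, and skeleta deform with $x$.

We use induction on $g$, the case $g=2$ being Proposition 4.2. We begin with a reduction.

**Reduction.** *It is enough to find in $\overline Z$ a regular map with a nonseparating ordinary node.*

Indeed, smoothing everything else gives a connected curve of genus $g-1$ with one glued node. By induction its component contains a skeleton, and near this skeleton all the curves are nodal. Carrying the glued node along produces a skeleton in $\overline Z$.

*Step 1: a genus one curve at the bottom.* Apply Section 3 to a component of $Z$ over a very general point $P$. It has positive dimension, so it meets $H_p$, and this produces a floor. Repeat with the bottom level until only vertical lines remain there.

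Now smooth the last floor into the bottom level, and smooth all the higher floors together. We obtain a regular map in $\overline Z$ with two levels:

- The bottom consists of a genus one curve $X_1$, of degree $e\ge2$ over $\mathbb P^1$, and vertical lines.
- The top consists of cylinders and of immersed birational curves $Y_j$ of positive genus.

As $g\ge2$, there is at least one $Y_j$. The components of the top have free marks, so their points of attachment have general positions in $E$.

*Step 2: lowering the contact orders.* Suppose that $e\ge3$, and that $X_1$ meets some $Y_j$ at a pole of order $k\ge2$. Let the leading coefficient of $f|_{X_1}$ at this pole tend to zero.

In the limit the pole has order $k-1$, and a vertical line appears. A bubble in a middle level joins these two to $Y_j$. This limit is regular. Smoothing the top two levels gives a map as in Step 1, with smaller $e$.

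We may therefore assume that all nodes between $X_1$ and the $Y_j$ have order one, unless $e=2$ and there is a single node of order two.

*Step 3: a component attached once.* Suppose some $Y_j$ meets $X_1$ in a single node $q$, of order one. The pointed curve $(Y_j,q)$ can be deformed freely, since translations keep the image of $q$ fixed.

Step 1, applied to $Y_j$, produces a genus one component $X_2$ at its bottom. If $Y_j$ has genus one, we take $X_2=Y_j$. Move $q$ to a general point of $X_2$. This gives a regular map whose two lowest levels contain $X_1$ and $X_2$.

Smooth those two levels together. The new bottom contains a curve of genus two, whose degree is $\deg f|_{X_2}+e-1\ge3$. By Proposition 4.2, it acquires a nonseparating ordinary node, and we are done.

*Step 4: a component attached twice, with $e\ge3$.* Suppose $Y_j$ meets $X_1$ in at least two nodes of order one. Let the residue of $f|_{X_1}$ at one of them tend to zero. A vertical line splits off from $X_1$ along an ordinary node. This node is nonseparating, because of the second attachment. Again we are done.

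*Step 5: the case $e=2$.* In the remaining cases there is one top component $Y$, with profile $\mu$. It meets $X_1$ in two nodes of order one, or in one node of order two.

Suppose first that $Y$ has genus at least two. By induction, it degenerates to a general curve with an ordinary node. By §4.1, we may assume that $f$ has simple finite critical points on the normalization, with values distinct from each other and from the height of the node.

If $X_1$ is attached at two points, we keep their common height general, and we are done. We are also done if $X_1$ is attached at a critical point that stays away from the node.

Otherwise that critical point runs into the node. Locally $f$ is $a+b$ on $ab=s$, to first order. After rescaling, the limit has a middle level containing the bubble $z+z^{-1}$. This bubble has two nodes above and one node, of order two, below. The limit is regular, because $d\ge3$ supplies a vertical line below $Y$.

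Smoothing the two lower levels attaches $X_1$ at two points to a curve of smaller genus. So in every case we reduce to $Y$ of genus one.

If $Y$ has genus one and there is a single node, then $g=2$. If there are two nodes $q_1,q_2$, keep them fixed, and vary $D$ and $f|_Y$ until the zero at $q_1$ becomes double. This is possible for general $D$ when $d\ge4$, and for $D\sim2q_1+q_2$ when $d=3$.

In the limit, a bubble joins $X_1$ and a vertical line to $q_1$. Smoothing the two lower levels gives a genus one curve with poles $2q_1+q_2$. Let the residue at $q_2$ tend to zero. As in Step 4, we obtain a nonseparating ordinary node. ∎

Propositions 5.1 and 5.2 prove Theorem 1.4 for very general $(E,x)$.

### 5.4. Varying $E$ and the contact points

Now let $(E,x)$ be arbitrary, with distinct $x_i$. Place it over the point $0$ of a smooth curve $B$ whose very general member is covered by the case just proved.

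Fix $A_N$ with divisor $\sum\mu_ix_i$. The coefficients $(A_0,\dots,A_{N-1})$ then form a vector bundle over $B$. Let $\mathcal V$ be the normalization of the closure of the locus of connected primitive curves in this bundle.

By Lemma 2.1, every primitive component over $0$ deforms over $B$. Hence $\mathcal V$ is irreducible, and its fiber $\mathcal V_0$ contains all these components.

Scaling $w$ contracts $\mathcal V$ to its fixed locus. This is a normal curve, finite over $B$, and it has degree one because the general fiber of $\mathcal V$ is irreducible. So all components of $\mathcal V_0$ pass through a single vertex.

We use Grothendieck's connectedness theorem [G, XIII.2.1]: a principal divisor in the spectrum of a complete Noetherian local domain is connected in codimension one. Applied at the vertex, it shows that $\mathcal V_0$ is connected in codimension one. The theorem will therefore follow from this claim.

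**Claim 5.3.** *Every component of $\mathcal V_0$ is generically a family of connected primitive curves of type $(g,N,\mu)$. Moreover, $\mathcal V_0$ is smooth in codimension one.*

*Proof.* In these limits $A_N\ne0$. So each upper component $Y_a$ is contracted by $\varphi$ and contains exactly one mark. Its defect is $g_a+s_a-1$.

At a general point of a component of $\mathcal V_0$, the total defect is zero. Proposition 2.4 then shows that the limit is smooth and birational. It is connected and primitive because nearby curves are.

At a general point of a divisor, the total defect is at most one. A double vertical line would have to be the only main component, which is impossible for $d\ge3$. The case $g_a=s_a=1$ is excluded by Lemmas 2.1 and 2.3. The limit is therefore one of the following:

1. a smooth birational curve;
2. general immersed components with one ordinary node;
3. general immersed components with a bubble at one $x_i$;
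4. general immersed components with a bridge or a tail.

In each case, finitely many limit maps have a given image. By Zariski's main theorem, $\mathcal V$ is locally the normalization of the closure of the space of smooth curves in the space of maps.

In case 1, that space is smooth over $B$ by the last assertion of Lemma 2.1. In case 2, the map is an immersion on each component. The node is transverse if $d\ge3$ and the normalization is connected, since $\omega\otimes F$ is then very ample. If the normalization is disconnected, translating one part in height makes the node transverse. So the maps in cases 2 and 3 are regular. The proof of Lemma 2.2 applies equally over $B$, and the normalization is smooth over $B$.

In case 4, the attaching point of a tail is a simple critical point, again because $\omega\otimes F$ is very ample. So $f$ has local degree two near the bridge or tail. Rescale the target at that height. Every approaching arc then has a limit with two levels, whose bottom contains the genus one curve with a function of degree two. That function is determined by its poles, up to an affine change.

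This map is regular, and its deformation space is smooth over $B$. After accounting for affine changes of $w$, the deformation space maps finitely and birationally onto the closure in question. So it is the normalization. ∎

Thus $\mathcal V_0$ is nonempty and irreducible, which completes the proof of Theorem 1.4.

For Corollary 1.5, note that ev, the map recording the contact points, is smooth at a general point of each component of each fiber, by Lemma 2.1. So every component of the space of curves over $P$ dominates $P$. The primitive locus has irreducible general fiber, and it is therefore irreducible.

### 5.5. Further remarks

The proof of Theorem 1.2 is local on the space of maps, so it can be applied to one component at a time. For $d\ge3$, the hyperplane section of the primitive component is obtained by keeping only the connected primitive curves in the first sum, and only the connected primitive glued curves in the second. Each glued curve still contributes $m\tau_1\cdots\tau_s$.

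The hypothesis $d\ge3$ in Theorem 1.4 is necessary. In Example 1.3, the three quadrics are distinct components, and all of them consist of primitive curves. We have not classified the components for $d=2$. Consequently, Theorem 1.4 does not decompose those terms of Theorem 1.2 in which a connected piece of the residual curve has degree two over $\mathbb P^1$.

## References

[ACGH] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of Algebraic Curves I*, Springer, 1985.

[B] G. Bujokas, The Hurwitz space of covers of an elliptic curve $E$ and the Severi variety of curves in $E\times\mathbb P^1$, arXiv:1409.0927.

[BC] T. Blomme, F. Carocci, Correlated Gromov–Witten invariants, arXiv:2409.09472.

[BGM] J. Böhm, C. Goldner, H. Markwig, Counts of (tropical) curves in $E\times\mathbb P^1$ and Feynman integrals, *Ann. Inst. Henri Poincaré D* 9 (2022).

[Bl] T. Blomme, Floor diagrams and enumerative invariants of line bundles over an elliptic curve, arXiv:2112.05439.

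[CH] L. Caporaso, J. Harris, Counting plane curves of any genus, *Invent. Math.* 131 (1998).

[CP] Y. Cooper, R. Pandharipande, A Fock space approach to Severi degrees, *Proc. London Math. Soc.* 114 (2017).

[G] A. Grothendieck, *Cohomologie locale des faisceaux cohérents et théorèmes de Lefschetz locaux et globaux* (SGA 2), North-Holland, 1968.

[GK] D. Gabai, W. Kazez, The classification of maps of surfaces, *Invent. Math.* 90 (1987).

[GV] T. Graber, R. Vakil, Relative virtual localization and vanishing of tautological classes on moduli spaces of curves, *Duke Math. J.* 130 (2005).

[H] J. Harris, On the Severi problem, *Invent. Math.* 84 (1986).

[K] E. Kani, Hurwitz spaces of genus 2 covers of an elliptic curve, *Collect. Math.* 54 (2003).

[L1] J. Li, Stable morphisms to singular schemes and relative stable morphisms, *J. Differential Geom.* 57 (2001).

[L2] J. Li, A degeneration formula of GW-invariants, *J. Differential Geom.* 60 (2002).

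[LT] L. Lang, I. Tyomkin, A note on the Severi problem for toric surfaces, *Math. Ann.* 385 (2023).

[Z] A. Zahariuc, The Severi problem for abelian surfaces in the primitive case, arXiv:1811.01281.
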